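\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hspace*{\stretch{1}}\emph{Q.E.D.}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The constants of motion of classical and quantum rational
Ruijsenaars-Schneider systems and of their Sutherland duals}
\end{center}
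\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct $2n-1$ explicit independent constants of motion for the rational
Ruijsenaars-Schneider systems of all irreducible root systems, including $BC_n$,
at arbitrary couplings, in both classical and quantum mechanics. We then determine
all Weyl-invariant constants of motion with rational coefficients. They form a
finitely generated algebra, with explicit generators, when the dispersion function
of the Hamiltonian has finitely many critical points. Without this condition finite
generation can fail in every rank $n\geq 4$. For the dual classical hyperbolic
Sutherland systems we give global extra constants of motion in terms of logarithms
of algebraic functions, and prove that algebraic ones do not exist. The $BC_n$ and
Sutherland formulae answer two questions of Ayadi, Feh\'er and G\"orbe.
\end{abstract}

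\section{Introduction}

The value of the hidden symmetry of the Kepler problem lies in three facts. Its
generators are explicit, they survive quantization, and the algebra they form is
known. For most superintegrable many-body systems much less is available, since the
extra conserved quantities are obtained from an action-angle map or a wave map that
is not given by a formula.

Recall that a Liouville integrable system with $n$ degrees of freedom is
\emph{maximally superintegrable} if it has $2n-1$ independent constants of motion. We
use the same term for a quantum Hamiltonian that commutes with $2n-1$ operators having
algebraically independent symbols, $n$ of which commute with each other.

Ayadi, Feh\'er and G\"orbe \cite{AFG} derived the maximal superintegrability of the
classical rational Ruijsenaars-Schneider (RS) and hyperbolic Sutherland systems of
types $A_{n-1}$ and $BC_n$ from the dualities of Ruijsenaars \cite{Ru} and Pusztai
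\cite{Pu}. Their constants of motion are explicit only for the RS system of type $A$,
where they come from \cite{AF} and follow the pattern of Wojciechowski \cite{Wo}. They
asked for explicit ones in the $BC_n$ RS system and in the Sutherland systems.

The action-angle argument was later applied to another real form of the $BC_n$ system
\cite{FG}. Recently Drozdov \cite{Dr} treated the discrete-time type $A$ system and
computed the Poisson algebra generated by the integrals of \cite{AF}. Degenerate
integrability of spin systems was established in \cite{Re}, and the type $A$ Sutherland
system was studied by Gonera \cite{Go}. More is known for the rational Calogero-Moser
systems, where other root systems and quivers \cite{CFS,FaG} and the quantum case
\cite{Ku,FH} have been treated. An extension to the quantum RS system was announced in
\cite{Ku}, but we know of no published version. Nor do we know of a description of
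\emph{all} constants of motion of an RS system, even in type $A$.

The aim of this paper is to supply the explicit constants of motion and such a
description, uniformly in the root system, the couplings and Planck's constant.
In Section 2 we solve the problem at the level of symbols. In Section 3 we lift the
solution to the RS systems. The main results are Theorems 1 and 2. Theorem 3 shows
that the hypothesis of Theorem 2 cannot be dropped, and Subsection 3.4 spells out the
$BC_n$ formulae. Section 4 deals with the classical Sutherland systems. In place of an
action-angle map we use an algebraic form of the duality, due to Cherednik \cite{Ch2}.
The version that we need is derived in Appendix A.

\section{Constants of motion at the level of symbols}

Let $R$ be an irreducible root system spanning the Euclidean space $\R^n$, possibly
of type $BC_n$, with weight lattice $P$, Weyl group $W$ and fundamental weights
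$\omega_1,\dots,\omega_n$. We also allow the `$gl_n$ case', in which $n\geq2$,
$R=A_{n-1}\subset\R^n$, $P=\Z^n$ and $\omega_j=\epsilon_1+\dots+\epsilon_j$.
Let $\cP$ be the algebra spanned by the functions $e^\mu=e^{\la\mu,q\ra}$, $\mu\in P$.
It is the coordinate ring of a complex torus. The orbit sums
$m_j=\sum_{\mu\in W\omega_j}e^\mu$ freely generate $\cP^W$, except that $m_n^{-1}$
must be adjoined in the $gl_n$ case.

Fix $\hbar\in\C$ (the physical values are imaginary). Let $\cD$ be the algebra of finite sums
\be
U=\sum_{\mu\in P}U_\mu(x)T_\mu,\qquad U_\mu\in\C(x_1,\dots,x_n),\qquad
T_\mu\,\phi(x)=\phi(x-\hbar\mu)\,T_\mu .
\ee
For $\hbar\neq0$ these are difference operators, and we put
$\{U,U'\}=\hbar^{-1}[U,U']$. For $\hbar=0$ we read $T_\mu=e^{\la\mu,\theta\ra}$ and use
the Poisson bracket $\{x_i,\theta_j\}=\delta_{ij}$. Thus $x$ stands for the RS positions and
$\theta$ for the rapidities.

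The degree of a rational function is that of its numerator minus that of its
denominator. Put $\deg U=\max_\mu\deg U_\mu$. The \emph{symbol} of $U\ne0$ is its
homogeneous part of top degree, with $T_\mu$ replaced by $e^\mu$. Symbols are
multiplicative. By Taylor's formula $\{U,U'\}$ has degree at most $\deg U+\deg U'-1$,
and its part of this degree is the Poisson bracket of the symbols, computed with
$\{x_i,q_j\}=\delta_{ij}$. We write $\cB=\cP[x_1,\dots,x_n]$.

Call $f\in\cP^W$ \emph{admissible} if the exponents occurring in it span $\R^n$.
Outside the $gl_n$ case this only means that $f$ is not constant. For such a
`dispersion function' $f$ we study the derivation
\be
\delta=\{\,\cdot\,,f\}=\sum_{i=1}^n f_i\,\frac{\partial}{\partial x_i},\qquad
f_i=\frac{\partial f}{\partial q_i}.
\ee

\stat{Lemma 1}{Every element of $\C(x)\otimes\cP$ annihilated by $\delta$ belongs to $\cB$.}

\pf Write the element as $b/d$, with $b\in\cB$ and with $d\in\C[x]$ of least degree.
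Irreducible elements of $\C[x]$ remain prime in the factorial ring $\cB$, so $b$ and $d$
are coprime. From $d\,\delta b=b\,\delta d$ we see that $d$ divides $\delta d$, which has
lower degree in $x$. Hence $\delta d=0$. Comparing coefficients of $e^\mu$ shows that
the derivative of $d$ along each exponent $\mu$ of $f$ vanishes. Therefore $d$ is constant. \qed

Write $f=F(m_1,\dots,m_n)$ and $F_j=\partial F/\partial m_j$, and choose $r$ with
$F_r\neq0$. Define
\be
\begin{gathered}
N=\la\nabla f,\nabla f\ra,\quad \gamma_j=\la\nabla m_j,\nabla f\ra,\quad
\Delta=\det\la\nabla m_i,\nabla m_j\ra,\quad u=\Delta NF_r,\\
g_j=\la\nabla m_j,x\ra,\qquad g=\la\nabla f,x\ra,\qquad c_j=Ng_j-\gamma_jg .
\end{gathered}
\label{defs}\ee
The functions in the first line belong to $\cP^W$. Note that $u\neq0$. Indeed, $\Delta$
is the squared Jacobian of the $m_j$, and for a non-zero vertex $\mu$ of the Newton polytope
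of $f$ the exponent $2\mu$ occurs in $N$.

\stat{Lemma 2}{$\cB^W[\Delta^{-1}]$ is the polynomial ring in $g_1,\dots,g_n$ over
$\cP^W[\Delta^{-1}]$. Moreover, $\cB^W[u^{-1}]$ is the polynomial ring in $g$ and the
$c_j$, $j\neq r$, over $\cP^W[u^{-1}]$, and on it $\delta=N\,\partial/\partial g$.}

\pf Over $\cP[\Delta^{-1}]$ the $g_j$ are a basis of the linear forms in $x$. They are
invariant, so a polynomial in them is invariant exactly when its coefficients are.
Since $g=\sum_jF_jg_j$, the passage to $g$ and the $c_j$, $j\ne r$, is invertible once
$N$ and $F_r$ are. Finally $\delta g=N$ and $\delta g_j=\gamma_j$, whence $\delta c_j=0$. \qed

\stat{Lemma 3}{If $f$ has finitely many critical points on the complex torus, then the
kernel of $\delta$ on $\cB$ is generated over $\cP$ by the elements $\ell_{ij}=f_ix_j-f_jx_i$.}

\pf This is an equality of $\cP$-modules, so it can be checked over the local ring of
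each point of the torus. If $f_i\neq0$ at the point, then $x_i$ and the $\ell_{ij}$,
$j\neq i$, are polynomial coordinates in which $\delta=f_i\,\partial/\partial x_i$, and
the claim follows. At an isolated critical point, $f_1,\dots,f_n$ is a system of
parameters of a regular local ring. This ring is therefore flat over $\C[z_1,\dots,z_n]$
under $z_i\mapsto f_i$. Kernels commute with flat base change. By the first fundamental
theorem for $SL_2$ \cite{We}, the kernel of $\sum_iz_i\,\partial/\partial x_i$ on $\C[z,x]$ is
generated by the $z_i$ and the $z_ix_j-z_jx_i$. This gives the claim. \qed

\section{Rational RS systems of arbitrary root systems}

\subsection{Definition of the systems}

Choose $W$-invariant couplings $k_\alpha\in\C$, with $k_{2\alpha}=0$ if $2\alpha\notin R$.
Treat $\hbar$ as an indeterminate for the moment and put $p_\xi=\hbar\la\xi,\partial_q\ra$.
The Dunkl-Cherednik operators are
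\be
D_\xi=p_\xi-\sum_{\alpha>0}\frac{k_\alpha\la\alpha,\xi\ra}{1-e^{-\alpha}}\,s_\alpha,
\qquad D_i=D_{\epsilon_i}.
\label{Dunkl}\ee
Their more usual form results from adding
$\frac12\sum_{\alpha>0}k_\alpha\la\alpha,\xi\ra\coth\frac12\la\alpha,q\ra$ to $p_\xi$.
Let $\bH$ be the $\C[\hbar]$-algebra generated by $\cP$, $W$ and the $D_\xi$. For $b\in\bH$ put
\be
[b]=\Res\Big(\frac1{|W|}\sum_{w\in W}wbw^{-1}\Big),
\ee
where $\Res$ moves the group elements to the right and then omits them. Now give
$\hbar$ its numerical value and let $\cA$ be the set of all $[b]$. It contains $\cP^W$, and
consists of differential operators if $\hbar\neq0$ and of functions of $(q,p)$ if $\hbar=0$.
Its bracket is $\hbar^{-1}$ times the commutator, or the Poisson bracket with
$\{p_i,q_j\}=\delta_{ij}$.

We use the following standard facts \cite{Ch1,Op}. The $D_\xi$ commute with each other.
For $\sigma\in\C[x]^W$ the operator $\sigma(D)$ commutes with $W$, and
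$I_\sigma=[\sigma(D)]$ tends to $\sigma(p)$ when $\la\alpha,q\ra\to+\infty$ for all
$\alpha>0$. For $\sigma$ equal to $X=\frac12\la x,x\ra$ one obtains the Sutherland Hamiltonian
\be
H_S=\frac12\la p,p\ra+\cV,\quad
\cV=\sum_{\alpha>0}\frac{\kappa_\alpha}{\sinh^2\frac12\la\alpha,q\ra},\quad
\kappa_\alpha=\frac{\la\alpha,\alpha\ra}{8}k_\alpha(\hbar-k_\alpha-2k_{2\alpha}).
\label{HS}\ee
The duality takes the following form, proved in Appendix A.

\stat{Proposition}{$\cA$ is closed under products and brackets, and there is an injective
linear map $a\mapsto\hat a$ from $\cA$ to $\cD^W$ that preserves both and has these properties.
\begin{itemize}
\item[(i)] $\hat I_\sigma=\sigma(x)$. In particular $\hat H_S=X$.
\item[(ii)] All symbols of elements of the image $\hat\cA$ lie in $\cB^W$. Let $b$ be a
non-commutative polynomial in elements of $\cP$ and the $D_i$, homogeneous in the $D_i$,
and let $b_0\in\cB$ result from $D_i\mapsto x_i$. If the $W$-average of $b_0$ is non-zero,
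then it is the symbol of $\widehat{[b]}$.
\item[(iii)] $\hat m_j$ contains only those $T_\mu$ for which $\mu$ lies in
$\Pi_j=P\cap\mathrm{conv}(W\omega_j)$.
\end{itemize}}

The \emph{rational RS Hamiltonians} are the commuting elements $\hat f$, $f\in\cP^W$.
The symbol of $\hat f$ is $f$. If $\omega_j$ is minuscule, then
\be
\hat m_j=\sum_{\mu\in W\omega_j}\ \prod_{\alpha:\,\la\alpha^\vee,\mu\ra=1}
\Big(1-\frac{k_\alpha}{\la\alpha^\vee,x\ra}\Big)\,T_\mu .
\label{minus}\ee
In the $gl_n$ case these are Ruijsenaars' Hamiltonians. Their familiar form with square roots
arises from a canonical transformation $\theta\mapsto\theta+\nabla S(x)$, or from
conjugation by a function of $x$. Such transformations fix $X$, so the formulae below
apply to that form too.

Our object of study is the algebra of all invariant constants of motion,
\be
\cZ(f)=\{U\in\cD^W\mid \{U,\hat f\}=0\}.
\ee
No restriction is placed on the degrees or the poles of the coefficients of $U$.

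\subsection{Duality and superintegrability}

It is immediate from (\ref{HS}) that $\{\{H_S,h\},h'\}=\la\nabla h,\nabla h'\ra$ for
$h,h'\in\cP^W$. The Proposition turns this into
\be
\{\{X,\hat h\},\hat h'\}=\widehat{\la\nabla h,\nabla h'\ra}.
\label{ad}\ee
Transporting a repeated commutator in this way is a device of Duistermaat and Gr\"unbaum
\cite{DG}. We combine it with the antisymmetrization used in \cite{Wo,AF,FaG}, and define
\be
G_j=\{X,\hat m_j\},\qquad G=\{X,\hat f\},\qquad C_j=\hat N\,G_j-\hat\gamma_j\,G .
\label{C}\ee
These are as explicit as the Hamiltonians themselves, because
\be
\{X,\phi(x)T_\mu\}=\Big(\la\mu,x\ra-\frac\hbar2\la\mu,\mu\ra\Big)\phi(x)T_\mu .
\label{XT}\ee

\stat{Theorem 1}{Let $f$ be admissible and let $k_\alpha$ and $\hbar$ be arbitrary.
\begin{itemize}
\item[(a)] The $2n-1$ elements $\hat m_1,\dots,\hat m_n$ and $C_j$, $j\neq r$, belong to
$\cZ(f)$ and have algebraically independent symbols. Thus $\hat f$ is maximally superintegrable.
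\item[(b)] For every $U\in\cZ(f)$ there is an $M$ such that $\hat u^MU$ is a linear
combination of ordered monomials in the $C_j$, $j\neq r$, with left coefficients
$\hat h$, $h\in\cP^W$. Moreover, $\cZ(f)\subset\hat\cA$.
\item[(c)] If $\hbar=0$, every $W$-invariant constant of motion that is rational in $x$
and the $e^{\la\mu,\theta\ra}$ is a rational function of the $2n-1$ elements in (a).
\end{itemize}}

\pf (a) By (\ref{ad}), $\{G_j,\hat f\}=\hat\gamma_j$ and $\{G,\hat f\}=\hat N$. Hence
$\{C_j,\hat f\}=\hat N\hat\gamma_j-\hat\gamma_j\hat N=0$. The symbols of the listed
elements are the $m_j$ and $c_j$, which are independent by Lemma 2.

(b) The symbol $b$ of a non-zero $U\in\cZ(f)$ is invariant and satisfies $\delta b=0$.
By Lemma 1 it lies in $\cB^W$. In particular,
\be
\deg U\geq0\quad\hbox{for every non-zero }U\in\cZ(f).
\label{pos}\ee
By Lemma 2 we have $u^Mb=\sum_\nu h_\nu c^\nu$ for some $M$, where $h_\nu\in\cP^W$ and
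the $c^\nu$ are monomials of degree $\deg U$ in the $c_j$, $j\ne r$. Then
$\hat u^MU-\sum_\nu\hat h_\nu C^\nu$ is an element of $\cZ(f)$ of lower degree. We repeat this
step. By (\ref{pos}) the process ends with zero, which proves the first claim.

For the second claim it suffices to show that $U\in\cD^W$ and $\hat u^MU\in\hat\cA$ imply
$U\in\hat\cA$. If $b$ is the symbol of $U$, then $u^Mb\in\cB$. The denominator of $b$ depends
only on $x$, and $u$ only on $q$, so $b\in\cB^W$ and $\deg U\geq0$. By (ii) we may subtract
an element of $\hat\cA$ with symbol $b$. This preserves the hypothesis and lowers the degree,
so we again reach zero.

(c) The $\C(x)$-span of $\hat\cA$ is stable under the $\C(x)$-linear map $\{X,\cdot\,\}$.
By (\ref{XT}) this map has distinct eigenvalues on the $T_\mu$. The span therefore
contains each $T_\mu$ that occurs in one of its elements, and by (ii) all of them occur.
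So the span is $\cD$. Averaging over $W$ and using (i), we find that the field of
invariant rational functions is the fraction field of $\hat\cA$. The induction in (b), with
powers of $G$ also allowed, shows that this field is freely generated by the $\hat m_j$,
the $C_j$ with $j\neq r$, and $G$. On it $\{\,\cdot\,,\hat f\}=\hat N\,\partial/\partial G$,
whose kernel is the asserted subfield. \qed

\subsection{The full algebra of constants of motion}

The factor $\hat u^M$ in Theorem 1 is needed. Take the classical $gl_n$ system with
$f=m_1$ and non-zero coupling. By (\ref{ad}), $2\hat NX-G^2$ is conserved. The
corresponding element $2NH_S-\la\nabla f,p\ra^2$ of $\cA$ has poles at $q_i=q_j$. The
integrals of \cite{AF,Dr} correspond to polynomials in $\sum_ie^{lq_i}$ and
$\sum_ip_ie^{lq_i}$, which have no poles. They thus generate a proper subalgebra of $\cZ(f)$.

To obtain the whole algebra we introduce the elements
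\be
M_{ij}=f_iD_j-f_jD_i\in\bH .
\ee
They are modelled on the Dunkl angular momenta of the rational Calogero-Moser system
\cite{FH}, with the position vector replaced by $\nabla f$.

\stat{Theorem 2}{Let $f$ be admissible with finitely many critical points on the complex
torus. For all $k_\alpha$ and $\hbar$, the algebra $\cZ(f)$ is spanned by the duals of the elements
\be
[\,e^\mu M_{i_1j_1}\cdots M_{i_dj_d}\,],\qquad \mu\in P,\quad d\geq0,
\label{span}\ee
and is generated by finitely many of them. Its associated graded algebra is
$\cP[\ell_{ij}]^W$, independently of $k_\alpha$ and $\hbar$. In particular, every classical
constant of motion in $\cD^W$ is the value at $\hbar=0$ of a family of quantum ones.}

\pf Since $f$ commutes with the reflections, $[D_i,f]=\hbar f_i$. Hence
$[M_{ij},f]=\hbar(f_if_j-f_jf_i)=0$ identically in $\hbar$, and the duals of the elements
(\ref{span}) lie in $\cZ(f)$.

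Conversely, by Lemmas 1 and 3 the symbol of $U\in\cZ(f)$ lies in $\cP[\ell_{ij}]^W$. It is thus
a linear combination of $W$-averages of monomials
$e^\mu\ell_{i_1j_1}\cdots\ell_{i_dj_d}$ with $d=\deg U$. By (ii), subtracting the same
combination of the duals of (\ref{span}) lowers the degree. In view of (\ref{pos}), this
proves the spanning property and identifies the graded algebra.

The algebra $\cP[\ell_{ij}]$ is generated by the $\ell_{ij}$ and the $e^{\pm\mu}$ with
$\mu\in\bigcup_jW\omega_j$, which span a $W$-stable space. By Noether's theorem its invariants
are generated by the averages of the monomials of length at most $|W|$ in these elements.
The corresponding elements of $\cZ(f)$ generate it, by induction on the degree. \qed

Let us list Hamiltonians to which Theorem 2 applies.

\begin{itemize}
\item It applies to the principal Hamiltonians of all classical types. These are given by
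$f=\sum_j(e^{q_j}+e^{-q_j})$ for $gl_n$, $B_n$, $C_n$, $D_n$ and $BC_n$, and by $f=m_1$ for
$gl_n$ and $A_n$. Their critical sets are finite by inspection.

\item For every root system it applies to a generic combination $f=\sum_jt_jm_j$. The
map $m=(m_1,\dots,m_n)$ has finite fibres, so by Sard's theorem the locus where $dm$ has
rank $s$ has dimension at most $s$. The pairs formed by a vector $t$ and a critical point of
$\sum_j t_jm_j$ therefore make up a variety of dimension at most $n$. Its generic fibre over $t$ is finite.

\item It applies to the smallest non-constant orbit sums of $G_2$, $F_4$, $E_6$ and $E_8$.
A curve of critical points would have a branch at infinity. Its leading terms would give a point
of the torus at which $\sum\mu\,e^\mu=0$, where the sum runs over the vertices of a proper
face of the Newton polytope. The polytopes are the hexagon, the 24-cell and the Gosset
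polytopes $2_{21}$ and $4_{21}$. Their proper faces are simplices or cross-polytopes of odd
dimension. The vertices of a simplicial face are linearly independent, so this case is
excluded. For vertices $\mu_0\pm\mu_i$ the equation gives
$e^{\mu_0+\mu_i}=e^{\mu_0-\mu_i}=:t_i$ and $\sum_it_i=0$. But the $t_i$ are non-zero, agree up
to sign, and are odd in number.
\end{itemize}

Some condition on $f$ is necessary. The next example adapts Roberts' counterexample to
Hilbert's fourteenth problem \cite{Ro} to derivations whose coefficients form a gradient.

\stat{Theorem 3}{Let $n\geq4$ and $\hbar=0$. Choose a point $q^0$ with $\Delta(q^0)\neq0$, and put
\[
z_j=m_j-m_j(q^0),\qquad f=z_1^4+z_2^4+z_3^4+z_4\,(z_1z_2z_3)^2 .
\]
For all couplings, $\hat f$ is maximally superintegrable, but the commutative algebra
$\cZ(f)$ is not finitely generated.}

\pf The function $f$ is admissible. In the $gl_n$ case this holds because the orbit of its exponent
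$2\omega_1+2\omega_2+2\omega_3+\omega_4$ spans $\R^n$. By Theorem 1(b), $\cZ(f)$ is the
kernel of $\{\,\cdot\,,\hat f\}$ on $\hat\cA$.

By Lemma 2 and induction on the degree, $\hat\cA[\hat\Delta^{-1}]$ is the polynomial ring in the
$G_j$ over a copy of $\cP^W[\Delta^{-1}]$. Define $S_1,\dots,S_n$ by
$G_j=\sum_l\la\nabla m_j,\nabla m_l\ra S_l$. By (\ref{ad}) our derivation becomes
\[
\partial_0+h\frac{\partial}{\partial S_4},\qquad
\partial_0=\sum_{i=1}^3F_i\frac{\partial}{\partial S_i},\qquad h=(z_1z_2z_3)^2 .
\]
Localization and completion are flat. It is thus enough to show that the kernel $K$ of this
derivation on $O[S]$, where $O=\C[[z_1,\dots,z_n]]$, is not finitely generated over $O$. Put
$\fm=(z_1,z_2,z_3)$ and note that $F_i\in4z_i^3+\fm^5$ for $i\leq3$.

We claim that a form $Q$ of degree $j$ in $S_1,S_2,S_3$ with coefficients in $\fm^s$, where
$s\geq3j+7$, equals $\partial_0Q'$ for a form $Q'$ of degree $j+1$ with coefficients in
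$\fm^{s-3}$. A monomial of degree at least $3j+7$ in $z_1,z_2,z_3$ is a divisor of $h$ times a
monomial of degree $a>j$ in the $z_i^3$. The operator $\sum_iz_i^3\,\partial/\partial S_i$ is the
raising operator of $sl_2$ for the doublets $(z_i^3,S_i)$. It therefore maps the polynomials of
bidegree $(a-1,j+1)$ onto those of bidegree $(a,j)$ when $a>j$. This solves the equation with
$4z_i^3$ in place of $F_i$. The error has coefficients in $\fm^{s+2}$, so iteration converges
and proves the claim.

Start from $Q_0=z_1$. The claim provides forms $Q_j$ of degree $j$, with coefficients in
$\fm^{3j+1}$, such that $\partial_0Q_{j+1}=-hQ_j$. Hence
\[
U_d=\sum_{j=0}^d Q_j\,\frac{S_4^{d-j}}{(d-j)!}\in K,\qquad U_d(\epsilon_4)=\frac{z_1}{d!},
\]
where we evaluate at $S=\epsilon_4$. On the other hand, any $U\in K$ that is homogeneous of positive
degree satisfies $h\,U(\epsilon_4)\in(F_1,F_2,F_3)$. Setting $z_4=0$ shows that $h$ is not
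in this ideal, so $U(\epsilon_4)$ lies in the maximal ideal of $O$. If the graded algebra $K$
were generated in degrees below $d$, then $U_d(\epsilon_4)$ would lie in the square of
the maximal ideal. This is false for every $d$. \qed

\subsection{Explicit extra constants of motion in the $BC_n$ system}

For $R=BC_n$ put $k=k_{\epsilon_1-\epsilon_2}$, $k_0=\frac12k_{\epsilon_1}$,
$k_1=k_0+k_{2\epsilon_1}$ and
\[
v(z)=1+\frac kz,\qquad v_0(z)=\Big(1+\frac{k_1}z\Big)\Big(1+\frac{k_0}{z+\hbar/2}\Big).
\]
For disjoint $J,K\subset\{1,\dots,n\}$ and signs $\varepsilon_j$, $j\in J$, abbreviate
$\tilde x_j=\varepsilon_jx_j$ and define
\[
V^\pm_{\varepsilon J,K}=\prod_{j\in J}v_0(\tilde x_j)
\prod_{\substack{i,j\in J\\ i<j}}v(\tilde x_i+\tilde x_j)\,v\big(\pm(\tilde x_i+\tilde x_j+\hbar)\big)
\prod_{\substack{j\in J\\ i\in K}}v(\tilde x_j+x_i)\,v(\tilde x_j-x_i).
\]
Van Diejen's commuting Hamiltonians \cite{vD,vDE} are
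\be
H_l=\sum_{|J|\leq l,\ \varepsilon}Y_{J^c,\,l-|J|}\,V^+_{\varepsilon J,J^c}\prod_{j\in J}T_{-\varepsilon_j\epsilon_j},
\qquad
Y_{K,s}=(-1)^s\!\!\sum_{I\subset K,\ |I|=s,\ \varepsilon}\!\!V^-_{\varepsilon I,K\setminus I},
\label{vD}\ee
for $l=1,\dots,n$. Let $E_l$ be the elementary symmetric polynomials in
$y_j=4\sinh^2(q_j/2)$. We check in Appendix A that $H_1=\hat E_1$. Since $v$ and $v_0$ tend
to $1$ at infinity, the symbol of $H_l$ is $E_l$. Thus $H_l-\hat E_l$ is an element of
$\cZ(E_1)$ of negative degree, and it vanishes by (\ref{pos}).

The $E_l$ freely generate $\cP^W$ and may replace the $m_l$ in Theorem 1. From
$(dy_j/dq_j)^2=y_j^2+4y_j$ we obtain
$\la\nabla E_l,\nabla E_1\ra=(E_1+4l)E_l-(l+1)E_{l+1}$. Consequently
\be
C_l=\big(H_1^2+4H_1-2H_2\big)\,G_l-\big((H_1+4l)H_l-(l+1)H_{l+1}\big)\,G_1,
\qquad l=2,\dots,n,
\label{BC}\ee
are extra constants of motion of $H_1$, both classical and quantum. Here $H_{n+1}=0$, and $G_l$
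results from (\ref{vD}) by inserting the factor $-\sum_{j\in J}(\tilde x_j+\hbar/2)$ on the left of each
term of $H_l$.

Now let $\hbar=0$ and let $k,k_0,k_1$ be imaginary, with $kk_1\neq0$ and $k_0k_1\leq0$. On the
real phase space, where $x_1>\dots>x_n>0$, the square-root form of these functions is
\be
H_l=\sum_{|J|\leq l,\ \varepsilon}Y_{J^c,\,l-|J|}\,\big|V^+_{\varepsilon J,J^c}\big|
\cosh\Big(\sum_{j\in J}\varepsilon_j\theta_j\Big),\qquad
G_l=\sum_{j=1}^nx_j\frac{\partial H_l}{\partial\theta_j}.
\ee
The function $\frac12H_1+n$ is the Hamiltonian $\hat H_{BC}$ of \cite{AFG}, with $x=\hat p$
and $\theta=2\hat q$. So (\ref{BC}) is the formula asked for there.

In this real case the independence holds at \emph{every} point. Pusztai's symplectomorphism
\cite{Pu} maps the phase space onto $\{q_1>\dots>q_n>0\}\times\R^n$. It turns $X$ into a
Sutherland Hamiltonian and, by \cite{GF}, it turns $H_l$ into $E_l(q)$. Hence $G_l$ becomes
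$\la\nabla E_l,p\ra$, up to a sign convention. On this chamber the $E_l$ are coordinates and
$N>0$. Therefore $H_1,\dots,H_n,C_2,\dots,C_n,G_1$ are global coordinates, and each non-empty joint
level set of the first $2n-1$ of them is exactly one trajectory.

\section{Hyperbolic Sutherland systems}

In this section $\hbar=0$. We assume that all $\kappa_\alpha\geq0$ in (\ref{HS}), and that on
each root line at least one of them is positive. Any such values come from suitable complex
$k_\alpha$. The position $q$ runs over the open Weyl chamber, and $d/dt=\{H_S,\cdot\,\}$.
We first need the asymptotics of the motion, which for types $A$ and $BC$ is known from
\cite{Ru,Pu2}.

\stat{Lemma 4}{Every trajectory satisfies $p(t)\to\lambda$ and $q(t)=t\lambda+q^++o(1)$ as
$t\to+\infty$, with $\lambda$ in the open chamber.}

\pf Energy conservation bounds $p$ and keeps $q$ away from the walls. The force is
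$\sum_{\alpha>0}\phi_\alpha\alpha$, where $\phi_\alpha$ lies between two positive multiples of
$\kappa_\alpha e^{-\la\alpha,q\ra}$. Each $\la\omega_j,p\ra$ is thus monotone, so $p$ tends to some
$\lambda$ in the closed chamber.

Suppose that the set $R_0$ of positive roots orthogonal to $\lambda$ is not empty. Its sum
$\rho_0$ satisfies $\la\rho_0,\alpha\ra>0$ for $\alpha\in R_0$. Put $y=\la\rho_0,q\ra$. Then
$\dot y\to0$, and $0<\la\alpha,q\ra\leq y$ for $\alpha\in R_0$. Hence
$\ddot y\geq ce^{-y}-c'e^{-c''t}$ with positive constants. Since $y=o(t)$, we get
$\ddot y\geq\frac c2e^{-y}$ for large $t$. Then $\dot y$ increases to $0$, so $y$ is bounded
above and $\ddot y$ has a positive lower bound. This is a contradiction. Thus $\lambda$ is
regular, the force decays exponentially, and $q^+$ exists. \qed

The conservation of the $I_\sigma$ now gives
\be
\sigma(\lambda)=I_\sigma(q,p)\qquad\hbox{for all }\sigma\in\C[x]^W .
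\label{lam}\ee
These equations determine $\lambda$ in the open chamber as a real-analytic function, algebraic in
$p$ and the $e^\mu$. With the sets $\Pi_j$ of the Proposition, define
\be
\Phi_j=\prod_{\mu\in\Pi_j\setminus\{\omega_j\}}
\frac{d/dt-\la\mu,\lambda\ra}{\la\omega_j-\mu,\lambda\ra}\ m_j(q),\qquad j=1,\dots,n.
\label{Phi}\ee
The denominators are positive. Each $\Phi_j$ is a rational function of $e^\mu$, $p$ and $\lambda$,
obtained by taking finitely many Poisson brackets. The idea of using functions that obey
linear differential equations with conserved coefficients appears in \cite{Go,CFS}.

\stat{Theorem 4}{The $\Phi_j$ are positive and real-analytic on the whole phase space, and
$\la\omega_j,q^+\ra=\log\Phi_j$. With $\rho=\sum_{\alpha>0}\alpha$, the $n$ components of $\lambda$
and the $n-1$ components of
\[
\la\rho,\lambda\ra\,q^+-\la\rho,q^+\ra\,\lambda\ \in\ \rho^\perp
\]
are constants of motion of $H_S$ that are independent at every point.}

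\pf Consider $\tilde\cA=\cA\otimes_{\C[x]^W}\C[x]$, where $\sigma$ acts on $\cA$ as $I_\sigma$. Since
$\C[x]$ is free over $\C[x]^W$, the duality embeds $\tilde\cA$ into
$\cD^W\otimes_{\C[x]^W}\C[x]=\cD$. The numerator of (\ref{Phi}), with $x$ in place of $\lambda$, is
an element of $\tilde\cA$. By (ii), (iii) and (\ref{XT}), its image is a non-zero multiple of
$T_{\omega_j}$ with coefficient in $\C(x)$. As
$\{\sigma(x),T_{\omega_j}\}=\la\omega_j,\nabla\sigma\ra T_{\omega_j}$, we obtain
\be
\{I_\sigma,\Phi_j\}=\la\omega_j,\nabla\sigma(\lambda)\ra\,\Phi_j .
\label{eig}\ee

In the same way, $m_j(q(t))$ is annihilated by $\prod_{\mu\in\Pi_j}(d/dt-\la\mu,\lambda\ra)$. It is
therefore an exponential polynomial in $t$. The exponent $\la\omega_j,\lambda\ra$ is simple and
strictly the largest, and (\ref{Phi}) extracts its coefficient. By Lemma 4,
\[
\Phi_j=\lim_{t\to+\infty}e^{-t\la\omega_j,\lambda\ra}m_j(q(t))=e^{\la\omega_j,q^+\ra}.
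\]

Let $I_1,\dots,I_n$ correspond to free generators of $\C[x]^W$. They are in involution, and by
(\ref{eig}) the matrix $\{I_i,\log\Phi_j\}$ is invertible, because $\lambda$ is regular. So the
$2n$ components of $\lambda$ and $q^+$ are independent everywhere. The last claim follows from
$\dot q^+=\lambda$ and $\la\rho,\lambda\ra>0$. \qed

In contrast to the RS case, transcendental functions cannot be avoided here.

\stat{Theorem 5}{(a) Every constant of motion of $H_S$ that is algebraic in $p$ and the $e^\mu$ is
an algebraic function of $I_1,\dots,I_n$.

\noindent (b) Suppose that $R$ spans $\R^n$. Every constant of motion that is polynomial in $p$, with
smooth coefficients on a connected open subset of the chamber, is functionally dependent on
$I_1,\dots,I_n$.}

\pf (a) The algebra $\cA$ contains $m_j$ and $\la\nabla m_j,p\ra$. By Lemma 2, its fraction field
consists of all invariant rational functions of $p$ and the $e^\mu$. The coefficients of the
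monic minimal polynomial of a constant of motion over this field are again constants of motion.
Write the dual of such a coefficient as $U_1/U_2$, with $U_1$ and $U_2$ coprime Laurent
polynomials in the $T_\mu$ over $\C(x)$. Then $U_2$ divides $\{X,U_2\}$, and a comparison of
Newton polytopes shows that the quotient lies in $\C(x)$. By (\ref{XT}), $U_2$ is a monomial.
Applying (\ref{XT}) once more gives $U_1/U_2\in\C(x)^W$. So the coefficient is a rational
function of the $I_i$.

(b) We continue to the trigonometric system and use recurrence, in the manner of Poincar\'e.
The parts $U_d$ of degree $d$ in $p$ of a constant of motion $U$ obey
$\la p,\partial_q\ra U_d=\la\nabla\cV,\partial_p\ra U_{d+2}$. The operator on the left is the Killing
operator of flat space, which is of finite type. That is, all derivatives of order $d+1$ of the
coefficients of $U_d$ are constant linear combinations of derivatives of the coefficients of the
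right-hand side. By descending induction on $d$, the function $U$ is analytic and continues
along every complex path that avoids the poles of $\cV$.

Continue $U$ to the real slice on which $q$ and $p$ are imaginary and $q$ lies in one of the bounded
convex cells cut out by the poles. The flow preserves this slice and is there the flow of the
repulsive trigonometric Sutherland system. Its energy sublevel sets are compact, so recurrent
points are dense.

Near a generic orbit in the slice choose a solution $\lambda$ of (\ref{lam}) that is an analytic
function of the $I_i$. Equation (\ref{eig}) remains valid, since it was derived in
$\tilde\cA$. Also $\Phi_j\neq0$ on a generic orbit, because the product of the $W$-conjugates of
its numerator is a non-zero element of $\cA$. The Jacobi identity gives
\[
\frac d{dt}\,\frac{\{U,\Phi_j\}}{\Phi_j}=\{U,\la\omega_j,\lambda\ra\}.
\]
The right-hand side is conserved, so it vanishes on a recurrent orbit. Hence $\{U,I_i\}=0$ on the
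slice, and then everywhere by analytic continuation. A function that commutes with $n$
independent functions in involution is functionally dependent on them. \qed

\section{Conclusion}

We have shown that every admissible Hamiltonian of the rational RS hierarchy of any irreducible root system
is maximally superintegrable, classically and quantum mechanically, through the explicit formula
(\ref{C}). Theorem 1 shows that these constants of motion give all invariant ones up to division by
a power of one commuting Hamiltonian. Theorem 2 describes the full algebra without any division. On the
Sutherland side the extra constants of motion are given by (\ref{Phi}) and Theorem 4, and they are
necessarily transcendental.

Our quantum statements are identities between difference operators; we have not studied
their realization in a Hilbert space. We also leave open whether $\cZ(f)$ is finitely generated for
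the minuscule Hamiltonian of type $E_7$, and whether an example like that of Theorem 3 exists
for $n\leq3$ or for $\hbar\neq0$.

\appendix
\section{The algebraic duality map}

Here we prove the Proposition. The construction is Cherednik's \cite{Ch2}. We repeat it in order to
control degrees and the value $\hbar=0$. Until the specialization below, $\hbar$ is an indeterminate
of degree zero.

\stat{Lemma 5}{$\bH$ is a free left $\C[\hbar,D]$-module with basis $e^\mu w$, where $\mu\in P$ and
$w\in W$. It acts on $\C[\hbar,x]$ in such a way that $D_\xi$ is multiplication by $\la\xi,x\ra$, and $e^\mu w$
acts as $T_\mu w$ plus a difference-reflection operator of negative degree. All denominators are
products of factors $\la\alpha^\vee,x\ra+l\hbar$ with $l\in\Z$. The vectors fixed by $W\subset\bH$ are
the ordinary invariant polynomials.}

\pf Let $\tau=e^\mu w$ and $\eta=w\xi$. Conjugating (\ref{Dunkl}) term by term gives
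\be
\tau D_\xi\tau^{-1}=D_\eta-\hbar\la\mu,\eta\ra
-\sum_{\beta>0}k_\beta\la\beta,\eta\ra\,\frac{e^{n_\beta\beta}-1}{1-e^{-\beta}}\,s_\beta ,
\label{conj}\ee
where $n_\beta=\la\mu,\beta^\vee\ra$ if $w^{-1}\beta>0$, and $n_\beta=\la\mu,\beta^\vee\ra-1$ otherwise.
The fractions belong to $\cP$, so the elements $\tau$ span $\bH$ over $\C[\hbar,D]$. Their independence
follows by looking at leading terms in $p$. The module induced from the trivial representation
of $P\rtimes W$ can therefore be identified with $\C[\hbar,x]$.

The number $n_\beta$ is the integer part of $\la\beta^\vee,\mu+wx_0\ra$ for $x_0$ in the alcove
defined by $0<\la\alpha^\vee,x_0\ra<1$ for all $\alpha>0$. The group $P\rtimes W$ is generated by the
stabilizer of this alcove, the simple reflections $s_i$, and $s_0=e^\vartheta s_\vartheta$, where
$\vartheta^\vee$ is the highest coroot. For $\tau$ in the stabilizer all $n_\beta$ vanish, so $\tau$
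acts as $T_\mu w$. For $s_i$ the only non-zero values are $n_\beta=-1$ for $\beta=\alpha_i,2\alpha_i$.
For $s_0$ the only one is $n_\vartheta=1$. Hence $s_i$ and $s_0$ act as
\be
s_i-\frac{k_{\alpha_i}+2k_{2\alpha_i}}{\la\alpha_i^\vee,x\ra}\,(1-s_i),\qquad
T_\vartheta s_\vartheta+\frac{k_\vartheta}{\la\vartheta^\vee,x\ra-\hbar}\,(1-T_\vartheta s_\vartheta).
\label{DL}\ee
Indeed, these operators fix $1$ and have the commutation relations with $\la\xi,x\ra$ that
(\ref{conj}) prescribes. The remaining claims follow from (\ref{DL}). \qed

\noindent{\bf Proof of the Proposition.}
Let $a\in\bH$ commute with $W$. It preserves $\C[\hbar,x]^W$ and acts there as a difference
operator $\hat a$. The homomorphisms $\phi(x)\mapsto\phi(x-\hbar\mu)$ are distinct on $\C[x]^W$, hence
linearly independent. So $\hat a$ is unique and $W$-invariant, and $a\mapsto\hat a$ is multiplicative.

Let $\mathbf e$ be the symmetrizer of $W$. We have $a\mathbf e=(\Res a)\mathbf e$. Therefore $\Res$ is
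multiplicative on such elements, and $\hat a$ depends only on $\Res a$. By Lemma 5 we can also write
$a\mathbf e=b\,\mathbf e$ with $b=\sum_\mu b_\mu(\hbar,D)e^\mu$. Consequently $\Res a$ and $\hat a$ have the
same leading term as $b$, under $p\leftrightarrow D\leftrightarrow x$, and this term lies in
$\cB^W[\hbar]$. By (\ref{conj}), conjugation by $W$ acts on leading terms in the natural way. Averaging thus
realizes every homogeneous element of $\cB^W$ as a leading term, in the manner stated in (ii).

Lift a homogeneous basis of $\cB^W$ in this way. By induction on the degree, the lifts form a
$\C[\hbar]$-basis of the algebra of all $\Res a$. At any numerical value of $\hbar$, the lifts and their
duals are defined and keep their linearly independent leading terms. Hence the duality specializes
to an injective homomorphism satisfying (i) and (ii). A commutator of two elements $\Res a$ vanishes at $\hbar=0$,
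so its coordinates in our basis are divisible by $\hbar$. This shows that $\cA$ is closed under
brackets and that the duality preserves them, also at $\hbar=0$.

To prove (iii), take the left $\C[\hbar,D]$-span of the $e^\mu w$ with $\mu\in\Pi_j$ and $w\in W$. By
(\ref{conj}) it is stable under right multiplication by $D_\xi$, since the new exponents lie on the
segments from $\mu$ to $s_\beta\mu$. The left $\C(\hbar,x)$-span of the corresponding operators is then
stable under right multiplication by the $x_i$. These multiplications have distinct joint eigenvalues
on the $T_\mu w$, so the span contains every $T_\mu w$ that occurs in it. All those with $\mu\in\Pi_j$
occur, by Lemma 5. Since the dimension is at most $|\Pi_j||W|$, no others do. \qed

It remains to identify the principal Hamiltonians. By the standard symmetrizer formula for the
operators (\ref{DL}), the element $|W|\mathbf e$ acts as
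\[
\sum_{w\in W}w\circ\prod_{\alpha>0,\ \alpha/2\notin R}
\Big(1-\frac{k_\alpha+2k_{2\alpha}}{\la\alpha^\vee,x\ra}\Big).
\]
If $\omega_j$ is minuscule, then some $e^{\omega_j}w$ stabilizes the alcove, so $e^{\omega_j}$ acts on
invariants as $T_{\omega_j}$. Symmetrization gives (\ref{minus}). For $BC_n$ we have
$\vartheta=\epsilon_1$, and by (\ref{DL}) the element $e^{\epsilon_1}-1$ acts on invariants as
$\big(1-k_0/(x_1-\hbar/2)\big)(T_{\epsilon_1}-1)$. Symmetrization gives
\[
\hat E_1=\sum_{j=1}^n\sum_{\varepsilon=\pm1}v_0(\varepsilon x_j)\prod_{i\neq j}
v(\varepsilon x_j+x_i)\,v(\varepsilon x_j-x_i)\,\big(T_{-\varepsilon\epsilon_j}-1\big)=H_1 .
\]

\end{document}
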